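\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Nevai's bound for log-concave weights]
{Nevai's Bound and Mean Convergence for All Log-Concave Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C05; Secondary 41A17, 31A15, 42C10}
\keywords{Orthogonal polynomials, log-concave weights, Bernstein-type inequality,
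Nevai's conjecture, contiguous relations, mean convergence}

\begin{document}

\begin{abstract}
Let $w$ be a log-concave weight on the real line, $p_n$ its orthonormal
polynomials and $[a_n,b_n]$ its Mhaskar--Rakhmanov--Saff interval. We prove that
\[
 \sqrt{|(x-a_n)(b_n-x)|}\;w(x)\,p_n(x)^2\le C\qquad(n\ge1,\ x\in\R)
\]
with an absolute constant $C$, and we find the exact order of $\sup wp_n^2$.
This bound, conjectured by Nevai for Freud weights, was known for general convex
exponents only under smoothness and growth hypotheses, and with a constant
depending on the weight. The proof uses a cancellation identity whose remainder
is small outside two endpoint caps. A weighted contiguous relation carries the
bound to Laguerre-type weights with a singular hard edge. As an application, for
every log-concave weight and $1<p<\infty$, expansions in the functions
$p_n\sqrt w$ converge in $L^p$ if and only if $4/3<p<4$.
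\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let
\[
 w=e^{-v},\qquad 0<\int_\R w\dd x<\infty,
\]
where $v:\R\to(-\infty,\infty]$ is convex and lower semicontinuous. We call such
a function a \emph{log-concave weight}. Let $p_n(x)=\kappa_nx^n+\cdots$,
$\kappa_n>0$, be its orthonormal polynomials, and put $\psi_n=p_n\sqrt w$. For
$n\ge1$ let $\rho_n$ be the positive measure of mass $n$ that minimises
\[
 \iint\log\frac1{|x-t|}\dd\rho(x)\dd\rho(t)+\int v\dd\rho .
\]
Its support is a compact interval $[a_n,b_n]$, whose endpoints are the
Mhaskar--Rakhmanov--Saff numbers \cite{SaffTotik}. We study the inequality
\begin{equation}\label{eq:nevai}
 \sqrt{|(x-a_n)(b_n-x)|}\;\psi_n(x)^2\le C\qquad(n\ge1,\ x\in\R).
\end{equation}
For the constant weight on $[-1,1]$ it follows from Bernstein's inequality for
Legendre polynomials \cite[Thm.~7.3.3]{Szego}. For Freud weights it goes back to
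a 1976 conjecture of Nevai; see \cite{LL92}. It is the basic input in the theory
of orthogonal expansions and Lagrange interpolation for exponential weights.

\subsection*{What was known}
After the work of Bonan and Clark \cite{BonanClark} and Mhaskar \cite{Mhaskar} on
special classes, Levin and Lubinsky \cite{LL92} proved \eqref{eq:nevai} for
smooth Freud weights. Their monograph \cite[Thm.~1.17]{LL01} extends it to the
class $\mathcal F(\mathrm{lip}\frac12)$. There $v$ is convex and of class $C^1$,
the ratio $xv'(x)/v(x)$ is quasi-monotone on each side of the origin and bounded
below by a number larger than $1$, and $v'$ satisfies a local Lipschitz condition
of order $\frac12$. Their later book \cite{LL18} treats varying weights with
H\"older continuous $v'$, and \cite{LL05} treats regular weights of Laguerre
type. Riemann--Hilbert methods give full asymptotics for $v=|x|^\alpha$ \cite{KM}
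and for varying convex fields with two Lipschitz derivatives \cite{MM}. In all of
these results the constants depend on the weight or on its regularity.

Constants independent of the weight have been obtained within the classical
families, where a differential equation is available. Krasikov
\cite{KrasikovJacobi,KrasikovLaguerre} proved such bounds for Jacobi and Laguerre
weights whose parameters are not too small. Bai and Li \cite{BaiLi} carried his
Jacobi estimate to all parameters $\ge-\frac12$, and so proved the conjecture of
Erd\'elyi, Magnus and Nevai \cite{EMN}.

Two questions have, to the best of our knowledge, remained open. Does convexity
of $v$ alone imply \eqref{eq:nevai}? If so, can $C$ be chosen independently of
$v$? We answer both affirmatively. Thus $v'$ may have a dense set of jumps, the
growth of $v$ may be linear or arbitrarily irregular, and $w$ may jump to zero at
the ends of its support.

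\subsection*{Results}
Throughout, $C$ and $c$ are positive absolute constants, and $A\asymp B$ means
$cB\le A\le CB$. Define the edge scales $\ell_n^\pm$ by
\[
 \rho_n([a_n,a_n+\ell_n^-])=\rho_n([b_n-\ell_n^+,b_n])=\tfrac12 .
\]

\begin{theorem}[Universal envelope]\label{thm:main}
For every log-concave weight, all $n\ge1$ and all $x\in\R$,
\begin{equation}\label{eq:main}
 \psi_n(x)^2\le
 \frac{C}{\sqrt{(|x-a_n|+\ell_n^-)(|x-b_n|+\ell_n^+)}} .
\end{equation}
Moreover
\begin{equation}\label{eq:sup}
 \sup_{\R}\psi_n^2\asymp
 \bigl((b_n-a_n)\min\{\ell_n^-,\ell_n^+\}\bigr)^{-1/2}.
\end{equation}
\end{theorem}

\begin{corollary}[Nevai's bound]\label{cor:nevai}
Inequality \eqref{eq:nevai} holds for all log-concave weights with one absolute
constant. It remains true when $a_n$ and $b_n$ are replaced by the smallest and
the largest zero of $p_n$.
\end{corollary}

\begin{proof}
Both claims follow from \eqref{eq:main}. For the second we use that the extreme
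zeros lie within $C\ell_n^-$ of $a_n$ and within $C\ell_n^+$ of $b_n$
(Lemma~\ref{lem:zeros}).
\end{proof}

A factor $x^\beta$ with $\beta<0$ destroys log-concavity. The next theorem allows
it down to $\beta=-\frac12$. Below that value the left-hand side of
\eqref{eq:hard} is unbounded as $x\downarrow0$.

\begin{theorem}[Singular hard edge]\label{thm:hard}
Let $u$ be a log-concave weight that vanishes on $(-\infty,0)$ and is
non-increasing on $[0,\infty)$, and let $-\frac12\le\beta\le0$. Let $p_n$ be
orthonormal for $w=x^\beta u$, with largest zero $X_n$. Then
\begin{equation}\label{eq:hard}
 \sqrt{x\,|X_n-x|}\;w(x)\,p_n(x)^2\le C\qquad(n\ge1,\ x>0).
\end{equation}
\end{theorem}

Our application concerns the partial sums
$\Pi_nf=\sum_{k<n}\psi_k\int f\psi_k\dd x$. They converge in $L^p$ for
$\frac43<p<4$ in the Legendre case, by Pollard \cite{Pollard}, and in the Hermite
and Laguerre cases, by Askey and Wainger \cite{AskeyWainger}. Jha and Lubinsky
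\cite{JhaLubinsky} treated Freud weights under an additional hypothesis on the
recurrence coefficients. The range turns out not to depend on the weight.

\begin{theorem}[Mean convergence]\label{thm:mean}
Let $w$ be a log-concave weight and $1<p<\infty$. Then $\Pi_nf\to f$ in $L^p$ for
every $f\in L^p(\operatorname{supp}w,dx)$ if and only if $\frac43<p<4$. In that
range $\|\Pi_nf\|_p\le C_p\|f\|_p$, where $C_p$ depends only on $p$.
\end{theorem}

\subsection*{Method}
The plan for Theorem~\ref{thm:hard} comes from Bai and Li \cite{BaiLi}. They combine two contiguous
relations so that the leading singular terms cancel. The remainder carries a
compensating factor $1/n$ and is used only outside an endpoint cap, whose width
is that of the first oscillation. The cap is estimated separately.

We extend their identity to
general weights; the factor $1/n$, which they read off from explicit norms, is
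recovered by integration by parts (Lemma~\ref{lem:transition}). The proof of
Theorem~\ref{thm:main} also involves endpoint caps and a cancellation, which takes
place across the real axis. We add to the Cauchy transform of $\psi_n^2$
a multiple of the square of the function of the second kind, chosen so that the
two boundary values of the sum cancel (Lemma~\ref{lem:cancellation}). The
remainder is governed by the measure $\ell^2v''\dd x$, where $\ell$ is the local
spacing of $\rho_n$. Convexity alone makes this measure small outside the caps.
The gain is only logarithmic, but it is enough to close a linear inequality for
the supremum.

Extending $v$ non-analytically and applying the Cauchy--Pompeiu formula is an
idea of McLaughlin and Miller \cite{MM}; we use it for one scalar function rather
than for a matrix problem. The barycentric discretisation in
Lemma~\ref{lem:peak} is a standard device, for which see Totik \cite{Totik}. The
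splitting of the kernel in \S\ref{sec:mean} is a variant of Pollard's.

\subsection*{Organisation}
\S\ref{sec:scale} studies the local scale $\ell$, and \S\ref{sec:poly} contains
the polynomial estimates. The cancellation identity is in \S\ref{sec:cancel}.
\S\ref{sec:caps} treats the caps and proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:hard} and~\ref{thm:mean} are proved in \S\ref{sec:hard} and
\S\ref{sec:mean}. \S\ref{sec:open} records what is left open.

\section{Normalisation and the local scale}\label{sec:scale}

Call $v$ \emph{smooth} if the set where it is finite is an open interval on which
$v'$ is locally Lipschitz. We assume this from now on;
Remark~\ref{rem:approx} removes the assumption. The letter $n_0$ denotes an
absolute integer, which we enlarge finitely many times.

Fix $n$, write $\rho=\rho_n$, and put $U(z)=\int\log|z-s|\dd\rho(s)$. Our
statements are unaffected by affine changes of variable and by multiplying $w$ by
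a constant. We may therefore assume that $[a_n,b_n]=[-1,1]$ and that the
equilibrium conditions read
\begin{equation}\label{eq:EL}
 v=2U\ \text{ on }[-1,1],\qquad v\ge2U\ \text{ on }\R .
\end{equation}
The function $v$ is finite near $[-1,1]$, and $\rho$ has the density
\[
 \rho(x)=\frac{\sqrt{d(x)}}{2\pi^2}\int_{-1}^1
 \frac{v'(x)-v'(t)}{x-t}\,\frac{dt}{\sqrt{d(t)}},\qquad d(x)=1-x^2 .
\]
For these facts see \cite[Chs.~I and IV]{SaffTotik} and \cite[Ch.~2]{LL01}.
Writing $v'(x)-v'(t)$ as an integral of $v''$ and integrating first in $t$, we
get
\begin{equation}\label{eq:green}
 \rho(x)=\frac1{2\pi^2}\int_{-1}^1g(x,s)\,v''(s)\dd s,\qquad
 g(x,s)=\arsinh\frac{\sqrt{d(x)d(s)}}{|x-s|}.
\end{equation}
Put $N(x,r)=\rho([x-r,x+r])$.

\begin{lemma}\label{lem:doubling}
Let $x\in[-1,1]$ and $0<r\le r'\le2$.
\begin{enumerate}
\item[(a)] $c(r/r')^{3/2}\le N(x,r)/N(x,r')\le C(r/r')^{1/2}$.
\item[(b)] If $r'\le d(x)$, then $N(x,r)/N(x,r')\ge c\,r/r'$.
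\item[(c)] If $r\le d(x)/4$, then
$\displaystyle\int_{x-r}^{x+r}v''\dd s\le\frac{CN(x,r)}{r\log(d(x)/r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:average}
 N(x,r)\asymp r\int_{-1}^1\arsinh(Y_r)\,v''(s)\dd s,\qquad
 Y_r=\frac{\sqrt{(d(x)+r)\,d(s)}}{|x-s|+r}.
\end{equation}
By \eqref{eq:green} it suffices to integrate $g(t,s)$ over
$t\in[x-r,x+r]\cap[-1,1]$. We use $\arsinh(kY)\le k\arsinh Y$ for $k\ge1$. On a
part of this interval of length $r/8$ we have $d(t)\ge c(d(x)+r)$, which gives
the lower bound. If $|x-s|\ge2r$, then $\sinh g(t,s)\le CY_r$ on the whole
interval. If $|x-s|<2r$, put $\lambda=d(s)/|t-s|$. From $d(t)\le d(s)+2|t-s|$ we
get $\cosh g(t,s)\le1+\lambda$, and so
\[
 g(t,s)\le2\arsinh\sqrt\lambda\le6\sqrt{r/|t-s|}\,\arsinh Y_r .
\]
This proves \eqref{eq:average}.

The lower bound in (a) follows from $Y_r\ge\sqrt{r/r'}\,Y_{r'}$, and (b) from
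$Y_r\ge Y_{r'}/\sqrt2$. For (c), note that $Y_r\ge d(x)/(3r)$ when $|s-x|\le r$.

For the upper bound in (a) we need $\arsinh Y_r\le C\sqrt{r'/r}\arsinh Y_{r'}$.
If $d(x)\le r$, then $Y_r\le\sqrt{2r'/r}\,Y_{r'}$. Suppose that $r'\le d(x)$. If
$|x-s|\ge d(x)/4$, then $Y_r\le5Y_{r'}$. Otherwise $Y_{r'}\ge\frac12$, while
$\arsinh Y_r\le\arsinh Y_{r'}+\log(r'/r)$. The remaining case $r<d(x)<r'$ follows
by passing through the radius $d(x)$.
\end{proof}

\begin{remark}[General weights]\label{rem:approx}
For arbitrary $v$ put $v_k(x)=\min_t\{v(t)+k(x-t)^2\}$. These functions are
convex and smooth, grow at least linearly, and increase to $v$. Hence the moments
and the orthonormal polynomials converge. The energy functionals are lower
semicontinuous and increase to that of $v$, whose minimiser is unique, so the
equilibrium measures converge weakly. By Lemma~\ref{lem:doubling}(a), each of
them gives mass at least $cn\delta^{3/2}$ to every subinterval of its support of
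relative length $\delta$. Therefore $a_n$, $b_n$ and $\ell_n^\pm$ converge too.
Inequalities \eqref{eq:main} and \eqref{eq:lower}, Lemma~\ref{lem:zeros}, and the
norm bound in Theorem~\ref{thm:mean} all pass to the limit, the last by Fatou's
lemma.
\end{remark}

For $x\in[-1,1]$ define the \emph{local scale} $\ell(x)\in(0,2]$ by
$N(x,\ell(x))=\frac12$, and put $\ell_\pm=\ell(\pm1)=\ell_n^\pm$. The function
$\ell$ is $1$-Lipschitz. Lemma~\ref{lem:doubling}(a) gives
\begin{equation}\label{eq:growth}
 \begin{aligned}
 &N(x,r)\le C(r/\ell(x))^{1/2}&&(r\le\ell(x)),\\
 c(r/\ell(x))^{1/2}\le{}&N(x,r)\le C(r/\ell(x))^{3/2}&&(\ell(x)\le r\le2).
 \end{aligned}
\end{equation}
The last upper bound also holds for $r>2$. Taking $r=2$ we find
\begin{equation}\label{eq:ell-size}
 cn^{-2}\le\ell(x)\le Cn^{-2/3}.
\end{equation}
Let $t\in[-1,1]$. If $|t-x|\le r$ and $\ell(x)\le r\le2$, then $\ell(t)\le2r$ and
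$N(x,r)\le N(t,2r)$, so
\begin{equation}\label{eq:ell-far}
 \ell(t)\le Cr\,N(x,r)^{-2/3}\le Cr\,(\ell(x)/r)^{1/3}.
\end{equation}
If $|t-x|\le K\ell(x)$, then $N(t,\ell(x))\le N(x,(K+1)\ell(x))$, so
\begin{equation}\label{eq:ell-near}
 \ell(t)\asymp\ell(x),\quad\text{with constants depending only on }K .
\end{equation}

For $n\ge n_0$ we have $\ell\le\frac14$. We then put
\[
 a=-1+\tfrac12\ell_-,\qquad b=1-\tfrac12\ell_+,\qquad
 B_S=[-1+S\ell_-,\,1-S\ell_+],
\]
and define the \emph{remainder measure}
\[
 d\mu=\ell(x)^2v''(x)\mathbf 1_{[a,b]}(x)\dd x+\ell_-\delta_{-1}+\ell_+\delta_1 .
\]

\begin{lemma}[Smallness of the remainder]\label{lem:mu}
Let $n\ge n_0$. The total mass of $\mu$ is at most $Cn^{-1/3}$. For
$\ell_+\le r\le1$,
\begin{equation}\label{eq:mu-edge}
 \mu([1-r,1])\le C\sqrt{r\ell_+},\qquad
 \int_{[0,1]}\frac{d\mu(x)}{1-x+r}\le C\sqrt{\ell_+/r},
\end{equation}
and likewise at $-1$. If $S\ge C$ and $x_0\in B_S$, then
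\begin{equation}\label{eq:mu-bulk}
 \ell(x_0)\le\frac{Cd(x_0)}{\sqrt S},\qquad
 \int\frac{d\mu(x)}{|x-x_0|+\ell(x_0)}\le\frac C{\log S}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|x|<1$ and $\min\{\ell(x),d(x)/4\}\le r\le d(x)/4$. We claim that
\begin{equation}\label{eq:mu-local}
 \mu([x-r,x+r])\le\frac{Cr}{N(x,r)\log(d(x)/r)} .
\end{equation}
Take $t\in[x-r,x+r]\cap[a,b]$. Then $d(t)\ge2r$, and the Lipschitz property gives
$\ell(t)\le3d(t)$; hence $\ell(t)\le18r$ for all admissible $r$. If
$\ell(t)\le2r$, Lemma~\ref{lem:doubling}(b) gives
$N(x,r)\le N(t,2r)\le Cr/\ell(t)$. If $\ell(t)>2r$, then $N(x,r)\le\frac12$. In
both cases $\ell(t)\le Cr/N(x,r)$, and \eqref{eq:mu-local} follows from
Lemma~\ref{lem:doubling}(c).

Cover $[1-r,b]$ by intervals $[x-d(x)/4,x+d(x)/4]$ whose centres lie in $[1-r,b]$
and have $1-x$ in geometric progression. For each of them
\[
 N(x,d(x)/4)\ge cN(1,1-x)\ge c\sqrt{(1-x)/\ell_+}.
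\]
Summing \eqref{eq:mu-local} gives the first bound in \eqref{eq:mu-edge}. The
second follows by dyadic decomposition, and the total mass is then controlled by
\eqref{eq:ell-size}.

For \eqref{eq:mu-bulk} assume by symmetry that $x_0\ge0$, and put $d_0=d(x_0)$.
Then $N(x_0,d_0)\ge N(1,1-x_0)\ge c\sqrt S$, and Lemma~\ref{lem:doubling}(b)
gives the first assertion. By \eqref{eq:mu-local} and \eqref{eq:growth}, the part
$|x-x_0|\le d_0/4$ of the integral is at most
\[
 C\sum_r\frac{\sqrt{\ell(x_0)/r}}{\log(d_0/r)}
 \le\frac C{\log(d_0/\ell(x_0))}\le\frac C{\log S},
\]
where $r$ runs through the numbers $2^{-k}d_0/4\ge\ell(x_0)$, $k\ge0$. On the
rest of $[0,1]$ we have $|x-x_0|\ge c(1-x+1-x_0)$, so \eqref{eq:mu-edge} bounds
that part by $CS^{-1/2}$. On the rest of $[-1,0]$ we have $|x-x_0|\ge\frac18$,
and the mass there is at most $C\sqrt{\ell_-}\le CS^{-1/2}$.
\end{proof}

\section{Polynomial estimates}\label{sec:poly}

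For a real polynomial $P$ put
\[
 h_P(x+iy)=\int_\R\frac{y\,P(t)^2w(t)}{(t-x)^2+y^2}\dd t\quad(y>0),\qquad
 I_P(x)=h_P(x+i\ell(x)).
\]
Comparison of the kernels shows that, if $y\le y'$ and $|x-x'|\le y'$, then
\begin{equation}\label{eq:harnack}
 \frac y{3y'}\le\frac{h_P(x+iy)}{h_P(x'+iy')}\le\frac{3y'}y .
\end{equation}
Hence $I_P(t)\asymp I_P(x)$ in the situation of \eqref{eq:ell-near}. For
$t\in\R$, let $t^*$ be the point of $[-1,1]$ nearest to $t$.

\begin{lemma}[Pointwise values]\label{lem:point}
If $P$ has degree at most $n$ and only real zeros, then
\[
 P(t)^2w(t)\le Ce^{-c|t-t^*|/\ell(t^*)}\,I_P(t^*)\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Put $\ell=\ell(t^*)$ and $z=t+i\ell=\cosh(\alpha+i\vartheta)$, with $\alpha>0$
and $0<\vartheta<\pi$. Put $\phi=e^{-\alpha-i\vartheta}$. Since $\rho$ has
integer mass $n$, the function $f(\cdot)=P(\cdot)\exp(-\int\log(\cdot-s)\dd\rho(s))$
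is bounded and analytic off $[-1,1]$. By \eqref{eq:EL}, $|f|^2=P^2w$ on the cut.
Apply the Hardy space inequality
$(1-|\phi|^2)|\tilde f(\phi)|^2\le\|\tilde f\|_{H^2}^2$ to
\[
 \tilde f(\zeta)=f\Bigl(\frac{\zeta+\zeta^{-1}}2\Bigr)
 \frac{\sqrt{1-\zeta^2}}{(1-\phi\zeta)(1-\bar\phi\zeta)} .
\]
At $\zeta=e^{i\theta}$ the denominator has modulus $2|\phi||z-\cos\theta|$, and
we obtain
\begin{equation}\label{eq:hardy}
 |P(z)|^2e^{-2U(z)}\le\frac2\pi\sinh\alpha\,|z^2-1|^{1/2}
 \int_{-1}^1\frac{P(s)^2w(s)}{|z-s|^2}\dd s .
\end{equation}
The integral is at most $I_P(t^*)/\ell$. Recall that
$|z^2-1|=\sinh^2\alpha+\sin^2\vartheta$ and $\ell=\sinh\alpha\sin\vartheta$. If
$|t|\le1$, then $\sin\vartheta\ge\tanh\alpha\ge c\sinh\alpha$, so the factor
before the integral is at most $C\ell$. If $|t|>1$, it is at most
$|z^2-1|\le C\ell(1+|t-t^*|/\ell)^2$.

As the zeros are real, $|P(t)|\le|P(z)|$. By \eqref{eq:growth},
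\[
 2U(z)-2U(t)\le\int\log\Bigl(1+\frac{\ell^2}{(t^*-s)^2}\Bigr)\dd\rho(s)\le C .
\]
It remains to show that $\varphi=v-2U$ is at least $c|t-t^*|/\ell-C$. Let $t>1$.
On $[1,\infty)$ the function $\varphi$ is convex and nonnegative, and
$\varphi(1)=0$. Since $v$ is convex,
\[
 \varphi(1+2\ell)\ge-2\bigl[U(1+2\ell)-2U(1+\ell)+U(1)\bigr]
 \ge2N(1,\ell)\log\tfrac43=\log\tfrac43 .
\]
Convexity of $\varphi$ gives the claim. The case $t<-1$ is symmetric.
\end{proof}

\begin{lemma}[Peak polynomials]\label{lem:peak}
Let $n\ge7$, $x\in[-1,1]$ and $\ell=\ell(x)$. There is a polynomial $P$ of degree
$n-3$ with real zeros such that, for all real $t$ and $y$,
\[
 P(t)^2w(t)\le C\Bigl(1+\frac{|t-x|}\ell\Bigr)^{-6},\qquad
 |P(x+iy)|^2w(x)\ge c\Bigl(1+\frac{|y|}\ell\Bigr)^{8}.
\]
\end{lemma}

\begin{proof}
Divide $[-1,1]$ into consecutive intervals $J_1,\dots,J_n$ of $\rho$-mass $1$,
with barycentres $\xi_j$. By \eqref{eq:growth} and \eqref{eq:ell-near},
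$|J_j|\asymp\ell(s)$ for $s\in J_j$. In particular adjacent intervals have
comparable lengths. By the first line of \eqref{eq:growth},
\begin{equation}\label{eq:cell}
 \int_{J_j}\log|t-s|\dd\rho(s)=\log(|J_j|+|t-\xi_j|)+O(1)\qquad(t\in\R).
\end{equation}
Put $E_j(t)=\log|t-\xi_j|-\int_{J_j}\log|t-s|\dd\rho(s)$. By Jensen's inequality
$E_j\ge0$ outside the interior of $J_j$. By \eqref{eq:cell} near $J_j$, and by
Taylor's formula at $\xi_j$ elsewhere,
\[
 E_j(t)\le\frac{C|J_j|^2}{(|J_j|+|t-\xi_j|)^2}\le C(1+|i-j|)^{-4/3}
 \qquad(t^*\in J_i).
\]
The last step is \eqref{eq:ell-far}, since $N(\xi_j,|t^*-\xi_j|)\ge|i-j|-1$.

Let $\mathcal J$ consist of three consecutive indices, with $x\in J_j$ for one of
them, and put $P(t)=\ell^3\prod_{j\notin\mathcal J}(t-\xi_j)$. By
\eqref{eq:cell},
\[
 \log|P(t)|-U(t)=\sum_{j\notin\mathcal J}E_j(t)-3\log(1+|t-x|/\ell)+O(1).
\]
The sum is bounded above, and it is nonnegative at $t=x$. With \eqref{eq:EL} this
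gives the first inequality, and the second for $y=0$. Finally, $P$ has four zeros
within $C\ell$ of $x$, and
$|P(x+iy)/P(x)|^2=\prod_{j\notin\mathcal J}(1+y^2/(x-\xi_j)^2)$.
\end{proof}

The largest zero of $p_k$ is
\begin{equation}\label{eq:rayleigh}
 x_{\max}(p_k)=\max_{\deg P<k}\frac{\int tP^2w\dd t}{\int P^2w\dd t},
\end{equation}
and the maximum is attained at $P=p_k/(t-x_{\max})$.

\begin{lemma}[Extreme zeros]\label{lem:zeros}
The largest zeros of $p_n$ and $p_{n+1}$ lie within $C\ell_n^+$ of $b_n$. The
smallest lie within $C\ell_n^-$ of $a_n$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:point} and $I_P(1)\le\ell_+^{-1}\int P^2w$ give
$\int_1^\infty(t-1)P^2w\le C\ell_+\int P^2w$ for the extremal $P$. Thus
$x_{\max}\le1+C\ell_+$. If $n\ge7$, let $P$ be the peak polynomial at $x=1$. Then
$\int|t-1|P^2w\le C\ell_+^2$, and $\int P^2w\ge c\ell_+$ by
Lemma~\ref{lem:point}. Thus $x_{\max}\ge1-C\ell_+$. The smallest zeros are
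handled by reflection. For $n<7$ we have $\ell_\pm\ge c$, and the outer bounds
suffice.
\end{proof}

\section{The cancellation identity}\label{sec:cancel}

Let $n\ge n_0$, and let $Q=\sigma p_n+\tau p_{n-1}$ be real and nonzero. Its zeros
are real \cite[Thm.~3.3.4]{Szego}, and it is orthogonal to all polynomials of
degree at most $n-2$. Put
\begin{equation}\label{eq:G}
 q(z)=\int\frac{Qw}{z-t}\dd t,\qquad
 G(z)=Q(z)q(z)=\int\frac{Q^2w}{z-t}\dd t+\frac{\sigma\tau\kappa_n}{\kappa_{n-1}} .
\end{equation}
The last equality follows by writing $Q(z)=Q(t)+(Q(z)-Q(t))$ and using
orthogonality. Thus $h_Q=-\operatorname{Im}G$ in the upper half-plane. We treat
two cases together:
\begin{enumerate}
\item[(I)] $Q$ is $p_n$ or $p_{n-1}$, $\epsilon=1$ and $L=1$;
\item[(II)] $Q$ is arbitrary, $\epsilon=-1$ and $L=\sigma\tau\kappa_n/\kappa_{n-1}$.
\end{enumerate}
Case (II) is needed only in \S\ref{sec:mean}. Let
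$R(z)=(z-a)^{1/2}(z-b)^{\epsilon/2}$, analytic off $[a,b]$ and positive for
$z>b$. In both cases $RG\to L$ at infinity, away from the real axis. Put
\[
 \Delta_\pm(x)=|x\mp1|+\ell_\pm,\qquad
 \Omega=\Delta_-^{1/2}\Delta_+^{\epsilon/2},\qquad
 F=\Omega I_Q,\qquad M=\max_{[-1,1]}F .
\]
Our aim is to bound $M$. For $z=x+iy$ with $a\le x\le b$ and $y\ne0$ put
\[
 H(z)=\frac{\sgn y}{2\pi i}\,q(z)^2\,e^{v(x)+iyv'(x)},
\]
and let $H=0$ outside this strip. Subscripts $\pm$ on $q$, $G$, $H$ and $R$
denote boundary values from above and below.

\begin{lemma}\label{lem:cancellation}
On $(a,b)$ we have $(G+H)_++(G+H)_-=0$. Inside the strip, off the real axis,
$\bar\partial H=\frac i2\,yv''(x)H$.
\end{lemma}

\begin{proof}
Plemelj's formula gives $q_+-q_-=-2\pi iQw$. Therefore
\[
 H_++H_-=\frac{q_+^2-q_-^2}{2\pi iw}=-Q(q_++q_-)=-(G_++G_-).
\]
The second assertion follows from $\bar\partial(v+iyv')=\frac i2yv''$.
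\end{proof}

\begin{lemma}\label{lem:H}
For $a\le x\le b$ and $Y=|y|/\ell(x)>0$,
\[
 |RH(x+iy)|\le CF(x)\,Y^{-2/3}(1+Y)^{-6}.
\]
\end{lemma}

\begin{proof}
Let $z=x+iy$, let $\ell=\ell(x)$, and let $P$ be the peak polynomial at $x$. By
orthogonality, $P(z)q(z)=\int PQw/(z-t)\dd t$. For $|t-x|\le\ell/2$ we have
$P^2w\le C$, and $Q^2w\le CI_Q(x)$ by Lemma~\ref{lem:point}. This part of the
integral is at most $CI_Q(x)^{1/2}\log(2+1/Y)$. By the Cauchy--Schwarz inequality
the rest is at most $(C\ell)^{1/2}(CI_Q(x)/\ell)^{1/2}$. The lower bound in
Lemma~\ref{lem:peak} now gives
\[
 |H(z)|\le CI_Q(x)\log^2(2+1/Y)\,(1+Y)^{-8}.
\]
Next, $\ell\le\Delta_+(x)$, and either $b-x\ge c\Delta_+(x)$ or
$\ell\asymp\Delta_+(x)$. Hence
\[
 c\min\{1,Y\}\le|z-b|/\Delta_+(x)\le C(1+Y).
\]
The same holds at $a$. So $|R(z)|\le C\Omega(x)(Y^{-1/2}+Y)$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{prop:key}
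Let $x_0\in[-1,1]$, $T\ge1$, $\eta=T\ell(x_0)\le2$ and $z_0=x_0+i\eta$. Then
\begin{equation}\label{eq:key}
 |RG(z_0)-L|\le\frac{CM}{T^2}+C\int\frac{F(x)\dd\mu(x)}{|x-x_0|+\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Since $R_+=-R_-$ on $(a,b)$, Lemma~\ref{lem:cancellation} shows that
$\Phi=R(G+H)$ is continuous across $(a,b)$. Near $a$ and $b$ the functions $G$
and $H$ are bounded, because $w$ is Lipschitz there. The singularity of $R$ is
too weak to produce a point mass in $\bar\partial\Phi$. Thus
$\lambda=\bar\partial\Phi$, taken in the sense of distributions, is a measure
with three parts:
\begin{enumerate}
\item[(1)] $\frac i2yv''RH\dd x\dd y$ on the strip;
\item[(2)] $\pm\frac12RH\dd y$ on the lines $x=a$ and $x=b$;
\item[(3)] $\pi RQ^2w\dd t$ on $\R\setminus[a,b]$.
\end{enumerate}
By Lemma~\ref{lem:H}, the projection of the total variation of (1) to the real
axis is at most $CF\ell^2v''\dd x$. The two lines in (2) have total variation at
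most $CF(-1)\ell_-$ and $CF(1)\ell_+$. The two half-lines in (3) obey the same
bounds, by Lemma~\ref{lem:point}.

The mean of $|\Phi-L|$ over $r<|z|<2r$ tends to zero as $r\to\infty$, by
\eqref{eq:G} and Lemma~\ref{lem:H}. Weyl's lemma and Liouville's theorem
therefore give
\[
 \Phi(z)=L+\frac1\pi\int\frac{d\lambda(\zeta)}{z-\zeta}
 \quad\text{almost everywhere}.
\]
Average this identity over the disc $|z-z_0|\le\eta/2$. The mean of $RG$ is
$RG(z_0)$. At points of the disc in the strip, \eqref{eq:ell-far} gives
$Y\ge cT^{1/3}$, so $|RH|\le CMT^{-2}$. The mean of $|z-\zeta|^{-1}$ is at most
$C/(|\operatorname{Re}\zeta-x_0|+\eta)$. Finally, $\ell_+\le\eta+|1-x_0|$, so
\[
 |1-x_0|+\eta\le2(|t-x_0|+\eta)\qquad(t\ge b),
\]
and similarly at $-1$. Hence parts (2) and (3) are accounted for by the two atoms
of $\mu$.
\end{proof}

\section{The endpoint caps, and proof of Theorem~\ref{thm:main}}\label{sec:caps}

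\begin{proposition}\label{prop:M}
Let $n\ge n_0$. In case \textup{(I)}, $M\le C$. In case \textup{(II)},
$M\le C(|L|+F(1))$.
\end{proposition}

\begin{proof}
\emph{Outside the caps.} Let $S$ be large, $x_0\in B_S$ and $T=\sqrt{\log S}$. By
\eqref{eq:mu-bulk}, $\eta=T\ell(x_0)\le d(x_0)$, so $|R(z_0)|\asymp\Omega(x_0)$.
By \eqref{eq:harnack}, $F(x_0)\le CT|RG(z_0)|$. Now \eqref{eq:key} and
\eqref{eq:mu-bulk} give
\begin{equation}\label{eq:bulk}
 \sup_{B_S}F\le C|L|\sqrt{\log S}+\frac{CM}{\sqrt{\log S}} .
\end{equation}
Fix an absolute $S_0$ for which the last term is at most $M/2$. If $F$ attains
its maximum in $B_{S_0}$, we are done. Otherwise the maximum is attained within
$S_0\ell_\pm$ of $\pm1$, and \eqref{eq:ell-near} gives $M\le CF(\pm1)$ with an
absolute constant. In case (II) the sign $+$ needs no further argument, and in
case (I) we may reflect. So we assume that $M\le CF(-1)$.

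\smallskip
\emph{Inside a cap.} Take a new large $S$, put $T=S^2$, and let $n$ be so large
that $T\ell_\pm\le1$. At $z_0=-1+iT\ell_-$ we have
$|R(z_0)|\ge c\sqrt T\,\Omega(-1)$. Hence \eqref{eq:harnack} gives
\[
 M\le CF(-1)\le C\sqrt T\,|RG(z_0)| .
\]
Split the integral in \eqref{eq:key} into three parts and use
Lemma~\ref{lem:mu}. The cap $[-1,-1+S\ell_-]$ contributes at most $CM\sqrt S/T$.
The rest of $[-1,0]$ lies in $B_S$ and contributes at most
$CT^{-1/2}\sup_{B_S}F$. The interval $(0,1]$ contributes at most $CMn^{-1/3}$.
With \eqref{eq:bulk} we obtain
\[
 M\le CS|L|+CM\Bigl(\frac1{S^3}+\frac1{\sqrt S}+\frac1{\sqrt{\log S}}
 +\frac S{n^{1/3}}\Bigr).
\]
Choose first $S$ and then $n_0$ so that the last term is at most $M/2$. Since $M$
is finite, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:point} and Proposition~\ref{prop:M} give, for $n\ge n_0$ and
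$k\in\{n-1,n\}$,
\begin{equation}\label{eq:decay}
 \psi_k(t)^2\le\frac{Ce^{-c|t-t^*|/\ell(t^*)}}{\sqrt{\Delta_-(t)\Delta_+(t)}}
 \qquad(t\in\R).
\end{equation}
Here part of the exponential has been used to replace $\Delta_\pm(t^*)$ by
$\Delta_\pm(t)$. For $n<n_0$ we have $\ell\asymp1$ and $I_{p_k}\le1/\ell$, so
\eqref{eq:decay} follows from Lemma~\ref{lem:point} alone. This proves
\eqref{eq:main} and the upper bound in \eqref{eq:sup}.

For the lower bound let $n\ge n_0$ and $Q=p_n$. By \eqref{eq:key} and
Lemma~\ref{lem:mu},
\[
 |RG(1+i\eta)-1|\le C\bigl(\sqrt{\ell_+/\eta}+n^{-1/3}\bigr)
 \qquad(\ell_+\le\eta\le1).
\]
This is at most $\frac14$ once $\eta\ge T_0\ell_+$, where $T_0$ is absolute and
$n_0$ is so large that $T_0\ell_+\le1$. Also $|R(1+i\eta)|\asymp\sqrt\eta$ and
$\arg R(1+i\eta)\in[\pi/6,\pi/2]$. Taking imaginary parts, we get
\begin{equation}\label{eq:lower}
 h_{p_n}(1+i\eta)\ge c\,\eta^{-1/2}\qquad(T_0\ell_+\le\eta\le1).
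\end{equation}
Since $h_{p_n}\le\pi\sup\psi_n^2$, this gives $\sup\psi_n^2\ge c\ell_+^{-1/2}$,
and reflection gives the same with $\ell_-$. For $n<n_0$, the bound
\eqref{eq:main} and $\ell_\pm\asymp1$ give $\psi_n^2\le C/(1+|t|)$, and
\eqref{eq:decay} gives $\psi_n^2\le Ce^{-c|t|}$. As $\int\psi_n^2=1$, it follows
that $\sup\psi_n^2\ge c$. The last estimate, in the form $h_{p_n}(i)\ge c$, also
passes to the limit in Remark~\ref{rem:approx}.
\end{proof}

\section{Transport to a singular hard edge}\label{sec:hard}

In this section $w=x^\beta u$ is as in Theorem~\ref{thm:hard}, and the variable
is not normalised. Write $u=e^{-v_0}$ with $v_0(0)=0$. Extend $v_0$ by zero to the
left and approximate it as in Remark~\ref{rem:approx}. We may thus assume that
$v_0$ is finite and non-decreasing, with $v_0'$ Lipschitz. The weights $xw$ and
$x^2w$ are then log-concave and smooth. For $j=1,2$ let $p_k^{(j)}$ be orthonormal
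for $x^jw$, with leading coefficient $\kappa_k^{(j)}$, and put
\[
 \psi^{(j)}=p^{(j)}_{n-1}\sqrt{x^jw},\qquad D=\kappa^{(1)}_{n-1}/\kappa_n .
\]
The following lemma is the form taken by \cite[Lemmas~6.1 and~6.2]{BaiLi} for a
general weight.

\begin{lemma}[Weighted transition]\label{lem:transition}
For $n\ge1$ and $x>0$,
\begin{equation}\label{eq:transition}
 |\psi_n(x)|\le2|\psi^{(2)}(x)|+\frac{3D}n\,x^{-1/2}|\psi^{(1)}(x)| .
\end{equation}
Moreover $D^2\le x_{\max}(p_n^{(1)})$ and $v_0(X_n/2)\le2n$.
\end{lemma}

\begin{proof}
Put $A=\kappa_n/\kappa^{(2)}_{n-1}$. The polynomial $p_n-Axp^{(2)}_{n-1}$ has
degree at most $n-1$, and it is orthogonal for the weight $xw$ to all polynomials
of degree at most $n-2$. Hence, for some constant $B$,
\begin{equation}\label{eq:contiguous}
 p_n=A\,x\,p^{(2)}_{n-1}-B\,p^{(1)}_{n-1},\qquad
 \psi_n=A\psi^{(2)}-Bx^{-1/2}\psi^{(1)} .
\end{equation}
The function $x^{-1/2}\psi^{(1)}=p^{(1)}_{n-1}\sqrt w$ is orthogonal to $\psi_n$.
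Let $\Gamma$ be its squared norm. Pairing \eqref{eq:contiguous} with this
function, and then taking norms, we find
\[
 B\Gamma=1/D,\qquad A^2=1+B^2\Gamma=1+B/D .
\]
Now integrate the derivatives of $p_k^2xw$, of $(p^{(1)}_{n-1})^2xw$ and of
$p_np^{(1)}_{n-1}xw$ over $(0,\infty)$. The boundary terms vanish, and
orthogonality gives
\begin{gather*}
 \int xv_0'\psi_k^2=2k+\beta+1,\qquad
 \int v_0'(\psi^{(1)})^2=(\beta+1)\Gamma,\\
 \int v_0'x^{1/2}\psi_n\psi^{(1)}=\frac nD .
\end{gather*}
Since $v_0'\ge0$ and $\beta\le0$, the Cauchy--Schwarz inequality yields
$n^2/D^2\le3n\Gamma$. Therefore $0<B\le3D/n$ and $A^2\le1+3/n\le4$. This proves
\eqref{eq:transition}.

Next, $D=\int x^{1/2}\psi_n\psi^{(1)}$, so
$D^2\le\int x(\psi^{(1)})^2\le x_{\max}(p_n^{(1)})$ by \eqref{eq:rayleigh}.

Finally, $X_n$ is the largest eigenvalue of the positive tridiagonal matrix
$J=(\int x\psi_i\psi_k)_{i,k<n}$. The matrix $2\diag J-J$ is conjugate to $J$ by
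$\diag((-1)^k)$, so it is positive too. Hence $X_n/2\le\int x\psi_k^2$ for some
$k<n$. By Jensen's inequality and $v_0\le xv_0'$ we get
$v_0(X_n/2)\le\int xv_0'\psi_k^2\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Write $X=X_n$. First let $n<n_0$, and rescale so that $v_0(1)=1$. Then $u\ge1/e$
on $[0,1]$ and $u\le e^{1-x}$ on $[0,\infty)$. So the coefficients of $p_n$ are
bounded, and $X\le4n$ by Lemma~\ref{lem:transition}. This gives \eqref{eq:hard}.
From now on $n\ge n_0$.

\smallskip
\emph{The shifted weights.} Fix $j\in\{1,2\}$. Let $[a^{(j)},b^{(j)}]$ and
$\ell^{(j)}_\pm$ be the interval and the edge scales of $x^jw=e^{-v}$ in degree
$n-1$. For $0<t<a^{(j)}$ the equilibrium conditions give
\[
 v(t)-v(a^{(j)})\ge2U(t)-2U(a^{(j)})
 \ge\log\bigl(1+(a^{(j)}-t)/\ell^{(j)}_-\bigr).
\]
Thus $1/\ell_-^{(j)}\le-v'(a^{(j)})\le2/a^{(j)}$, that is,
$a^{(j)}\le2\ell_-^{(j)}$. Multiplying the weight by $x$ increases every quotient
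in \eqref{eq:rayleigh}, by the Cauchy--Schwarz inequality. Testing
\eqref{eq:rayleigh} for $w$ on multiples of $x$ gives
$x_{\max}(p_{n-1}^{(2)})\le X$. Hence
\[
 x_{\max}(p^{(j)}_{n-1})\le X\le x_{\max}(p_n^{(j)}),
\]
and Lemma~\ref{lem:zeros} gives $|X-b^{(j)}|\le C\ell_+^{(j)}$. By
Theorem~\ref{thm:main},
\begin{equation}\label{eq:shifted}
 \sqrt{x|X-x|}\;\psi^{(j)}(x)^2\le C\qquad(x>0).
\end{equation}
Since $\ell^{(1)}_+\le Cn^{-2/3}b^{(1)}$, Lemmas~\ref{lem:zeros}
and~\ref{lem:transition} also give $D^2\le4X$ when $n_0$ is large.

\smallskip
\emph{Outside the cap.} Put $\delta=X/n^2$. For $x\ge\delta$ the second
coefficient in \eqref{eq:transition} is at most $6$. So \eqref{eq:hard} follows
from \eqref{eq:shifted}.

\smallskip
\emph{Inside the cap.} By convexity and $v_0(X/2)\le2n$, we have
$u(x)\ge e^{-4nx/X}\ge(1-2x/X)^{2n}$ on $[0,X/2]$. Consider the polynomial
$P=p_n(x)(1-2x/X)^n$, of degree $2n$. By the previous step,
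\[
 P^2\le p_n^2u\le C\delta^{-\beta-1/2}X^{-1/2}\quad\text{on }[\delta,X/2].
\]
Chebyshev's inequality for the growth of a polynomial outside an interval extends
this bound to $[0,\delta]$, at the cost of a factor $T_{2n}(1+Cn^{-2})^2\le C$.
On $[0,\delta]$ we also have $|p_n|\le C|P|$. As $\beta+\frac12\ge0$,
\[
 x^{1/2}w(x)p_n(x)^2\le\delta^{\beta+1/2}p_n(x)^2\le CX^{-1/2}
 \qquad(0<x\le\delta).\qedhere
\]
\end{proof}

\section{Mean convergence}\label{sec:mean}

We return to a log-concave weight, normalised as in \S\ref{sec:scale}. Put
$K_n(x,y)=\sum_{k<n}p_k(x)p_k(y)$. We need a combination of $\psi_n$ and
$\psi_{n-1}$ in which the endpoint peaks cancel.

\begin{lemma}\label{lem:chi}
For $n\ge n_0$ there is a function $\chi$ such that
\begin{gather}
 (x-y)K_n(x,y)\sqrt{w(x)w(y)}=\chi(x)\psi_n(y)-\psi_n(x)\chi(y),\label{eq:CD}\\
 \chi(t)^2\le Ce^{-c|t-t^*|/\ell(t^*)}\sqrt{\Delta_+(t)/\Delta_-(t)} .\label{eq:chi}
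\end{gather}
\end{lemma}

\begin{proof}
Let $\xi$ maximise $\psi_n^2$ on $[0,\infty)$. Take $\eta=T_0\ell_+$ in
\eqref{eq:lower}. The half-line $t<0$ contributes at most $\eta$ to $h_{p_n}$, so
$\psi_n(\xi)^2\ge c\ell_+^{-1/2}$ for large $n_0$. By \eqref{eq:decay},
$|\xi-1|\le C\ell_+$, and $\theta=p_{n-1}(\xi)/p_n(\xi)$ is bounded. So is
$\gamma=\kappa_{n-1}/\kappa_n=\int t\psi_n\psi_{n-1}$. Put
\[
 Q(t)=\gamma\bigl(\theta p_n(t)-p_{n-1}(t)\bigr)
 =\frac{(t-\xi)K_n(t,\xi)}{p_n(\xi)},\qquad \chi=Q\sqrt w .
\]
The second expression for $Q$, and \eqref{eq:CD}, are the Christoffel--Darboux
formula.

Apply case (II) of Proposition~\ref{prop:M} to $Q$. Here $L=-\gamma\theta$ is
bounded. Lemma~\ref{lem:point} for $K_n(\cdot,\xi)$ gives
$K_n(\xi,\xi)w(\xi)\le C/\ell_+$. Therefore
\[
 I_Q(1)\le C\ell_+\int\frac{Q^2w}{(t-\xi)^2}\dd t
 =C\ell_+\frac{K_n(\xi,\xi)w(\xi)}{\psi_n(\xi)^2}\le C\sqrt{\ell_+}.
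\]
So $F(1)\le C$, and hence $M\le C$. Lemma~\ref{lem:point} now gives
\eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $\frac43<p<4$. For $n<n_0$, Lemma~\ref{lem:point} bounds the kernel of
$\Pi_n$ by $Ce^{-c|x|-c|y|}$. For $n\ge n_0$ split $\R$ into
$E_-=(-\infty,-\frac12)$, $E_0=[-\frac12,\frac12]$ and $E_+=(\frac12,\infty)$.

On $E_0\cup E_+$ we have $|\chi|\le C\Delta_+^{1/4}$ and
$|\psi_n|\le C\Delta_+^{-1/4}$. Since $-1<\pm p/4<p-1$, the weights
$(|x-1|+\ell_+)^{\pm p/4}$ belong to Muckenhoupt's class $A_p$, uniformly in
$\ell_+$. The Hilbert transform is bounded on $L^p$ with such weights \cite{HMW}.
By \eqref{eq:CD}, the part of the kernel on $(E_0\cup E_+)^2$ defines an operator
of norm at most $C_p$. By reflection, so does the part on $(E_-\cup E_0)^2$.

On $E_\pm\times E_\mp$ we have $|x-y|\ge1$. Both $|\chi|$ and $|\psi_n|$ are at
most $C|1-x^2|^{-1/4}e^{-c|x|}$, a function in $L^p\cap L^{p'}$. This bounds the
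remaining part, and so $\|\Pi_n\|_{p\to p}\le C_p$.

The functions $\psi_k$ span a dense subspace of $L^p(\operatorname{supp}w)$.
Indeed, if $f\in L^{p'}$ annihilates them, then $f\sqrt w$ has an analytic
Fourier transform with all derivatives zero at the origin. Convergence follows.

Now let $p\ge4$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator.
We have $h_{p_n}(1+i\eta)\le C\mathcal M(\psi_n^2)(1-\eta)$. By \eqref{eq:lower}
and the maximal theorem,
\[
 \|\psi_n\|_p^p\ge c_p\int_{T_0\ell_+}^1\eta^{-p/4}\dd\eta\longrightarrow\infty
 \qquad(n\to\infty).
\]
On the other hand $\|\psi_n\|_2=1$, and $\|\psi_n\|_3\le C$ by \eqref{eq:main}.
H\"older's inequality then gives $\|\psi_n\|_{p'}\ge c_p$. The product
$\|\psi_n\|_p\|\psi_n\|_{p'}$ does not depend on the normalisation, and it is the
norm of $\Pi_{n+1}-\Pi_n$ on both $L^p$ and $L^{p'}$. It is unbounded, so
convergence fails in both spaces by the uniform boundedness principle.
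\end{proof}

\section{The sharp constant}\label{sec:open}

The constant produced by our proof is very large, because the gain in
\eqref{eq:mu-bulk} is logarithmic. Legendre polynomials of even degree, evaluated
at the origin, show that the constant in \eqref{eq:nevai} is at least $2/\pi$. We
do not know whether a corner of $v$ can force a larger value.

\begin{problem}
Find the least $C$ for which \eqref{eq:nevai} holds for all log-concave weights.
\end{problem}

\end{document}
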